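\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill $\square$ \bigskip}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{problem}[theorem]{\bf Problem}

\begin{document}

\title{4-connected planar graphs with finitely many infinite faces have Hamilton circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hamilton circle of a locally finite graph $G$ is a simple closed curve in the Freudenthal compactification of $G$ that passes through all vertices.
Bruhn conjectured that every locally finite 4-connected planar graph has one.
We prove the conjecture for graphs with finitely many infinite faces.
These include all graphs with finitely many ends, and all triangulations, whatever their number of ends.
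\end{abstract}

\section{Introduction}

Whitney \cite{whitney} showed that finite 4-connected plane triangulations are hamiltonian, and Tutte \cite{tutte} extended this to all finite 4-connected planar graphs.
To state such theorems for infinite graphs one must first decide what replaces a Hamilton cycle.
Nash-Williams proposed spanning rays and double rays, and his conjectures on them were proved by Dean, Thomas and Yu \cite{dty} and by Yu \cite{yu}.
However, a locally finite graph with a spanning double ray has at most two ends.

The infinite cycles of Diestel and K\"uhn \cite{dk} impose no such restriction.
A {\em circle} of a connected locally finite graph $G$ is a simple closed curve in its Freudenthal compactification $|G|$, and a {\em Hamilton circle} is a circle that contains every vertex.
Bruhn conjectured that every locally finite 4-connected planar graph has a Hamilton circle (see \cite{survey}).
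Bruhn and Yu \cite{by} proved this for 6-connected graphs with finitely many ends.
Cui, Wang and Yu \cite{cwy} proved it for graphs with no dividing cycle, that is, no finite cycle with infinitely many vertices on both sides.

For the graphs in question $|G|$ has an essentially unique embedding in the sphere, so their faces are well defined.
Here we prove Bruhn's conjecture for every graph with only finitely many infinite faces.
Moreover, two adjacent edges of the Hamilton circle can be prescribed.
No end lies on two faces, so this settles the conjecture for graphs with finitely many ends, lowering the connectivity in \cite{by} from six to four.
It also contains the theorem of \cite{cwy}, since two infinite faces can be separated by a finite cycle, which is then dividing.
Finally, it extends Whitney's theorem to triangulations with any number of ends.

Our plan resembles the one by which \v Spacapan \cite{spacapan} finds spanning cactuses in polyhedra, and which goes back to Gao and Richter \cite{gr}.
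One deletes a part of the outer cycle, obtains a plane chain of blocks, treats each block recursively with a few prescribed vertices, and joins the results.
The way in which the deleted path collects the vertices missed inside the blocks is taken from the theory of Tutte paths of Thomassen \cite{thomassen} and Thomas and Yu \cite{ty}.
Limits of such paths were used in \cite{dty}.
We add two ingredients.
The first is a rule that lets the recursion run forever while its subproblems shrink to ends.
The second deals with infinite faces, near which the recursion sends several arcs through the same end.
There we redo two neighbouring layers in the opposite order, after which only the outer one reaches that end.

We do not prove the conjecture for graphs with infinitely many infinite faces.

\section{Preliminaries}

Undefined terms can be found in \cite{book}. Paths and cycles are finite.
Throughout, $G$ is an infinite, locally finite, 4-connected planar graph.
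The endpoints of all arcs in $|G|$ that we consider are vertices, and a single vertex counts as an arc.
An arc without ends is a path, and other arcs are called {\em infinite}.
The closure of $Z\subseteq V(G)$ in $|G|$ is denoted by $\overline Z$.
The next theorem can be found in \cite{rt}.

\begin{theorem}\label{rt}
\begin{itemize}
\item[(i)] If a locally finite planar graph is 3-connected, then its Freudenthal compactification embeds in the sphere, uniquely up to a homeomorphism of the sphere.
\item[(ii)] If a subset of the sphere with more than one point is compact, connected, locally connected and has no cut point, then every component of its complement is bounded by a simple closed curve.
\end{itemize}
\end{theorem}

We regard $|G|$ as a subset of the sphere, and call the components of its complement {\em faces}.
Part (ii) applies to the closure of any 2-connected subgraph $B$ of $G$.
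(Local connectedness holds because $B-S$ has finitely many components for finite $S$.)
In particular the boundary $\partial F$ of a face $F$ is a circle.
We call $F$ {\em finite} if $\partial F$ is a cycle, and {\em infinite} if $\partial F$ contains an end.

\begin{lemma}\label{oneface}
No end lies on the boundaries of two faces.
\end{lemma}

\proof
Suppose that an end $\omega$ lies on $\partial F$ and $\partial F'$.
Draw curves from $\omega$ through $F$ and through $F'$ to vertices on their boundaries, and join these two vertices by a path $P$.
This gives a simple closed curve that meets $|G|$ only in $P$ and $\omega$.
On both of its sides there are vertices of $\partial F$ converging to $\omega$.
The finite set $V(P)$ separates them, which is impossible.
\qed

From now on $G$ has finitely many infinite faces, and $z$ is a fixed vertex of $G$.

\begin{definition}
Let $C$ be a circle bounding a closed disc $\Delta$ with $z\notin\Delta$.
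The faces contained in $\Delta$ are called {\em inner} faces.
Suppose that no end on $C$ lies on the boundary of an inner face.
Then the subgraph $H$ of $G$ contained in $\Delta$ is a {\em disc graph} with {\em boundary} $C$.
We write $k(H)$ for the number of its infinite inner faces.
A {\em mark} of $H$ is a vertex of $H$ incident with an edge of $G$ that is not in $H$.
\end{definition}

The letters $C$ and $\Delta$ always refer to the disc graph called $H$.
If $C$ is oriented, then $C[a,b]$ and $C(a,b)$ are its closed and open arcs from $a$ to $b$.
All marks lie on $C$. Since $G$ is 4-connected and $z\notin V(H)$,
\begin{equation}\label{four}
\mbox{\em every nonempty $K\subseteq V(H)$ with at most three neighbours in $H$ contains a mark.}
\end{equation}

\begin{lemma}\label{arcs}
Let $H$ be a disc graph.
\begin{itemize}
\item[(i)] If $\omega\in\Delta$ is an end and $S$ is a finite set of vertices, then all vertices of $H$ sufficiently close to $\omega$ lie in one component of $H-S$.
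\item[(ii)] If $Z\subseteq V(H)$ and an arc in $\Delta$ misses $\overline Z$, then its vertices lie in one component of $H-Z$.
\item[(iii)] $H$ is 2-connected.
\end{itemize}
\end{lemma}

\proof
(i) If $\omega\notin C$, then $\Delta$ contains a neighbourhood of $\omega$ and the claim is clear.
Let $\omega\in C$.
Only finitely many inner faces are infinite or incident with $S$, and none of them has $\omega$ on its boundary.
So some half-disc neighbourhood of $\omega$ in $\Delta$ misses their closures.
The ends form a compact totally disconnected set, so any two vertices in this neighbourhood are joined in it by a curve that contains no end.
This curve meets the closures of finitely many inner faces.
Their boundaries are cycles that miss $S$ and have a connected union.

(ii) Each end on the arc is separated from $Z$ by a finite set.
By (i) it is an inner point of a subarc whose vertices lie in one component of $H-Z$. Now use the compactness of the arc.

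(iii) For any vertex $v$, the vertices of $C-v$ lie in one component of $H-v$ by (ii). A second component would contradict (\ref{four}).
\qed

An {\em attachment} of a subgraph $H'$ of $H$ is a vertex of $H'$ incident with an edge in $E(H)\setminus E(H')$.

\begin{lemma}\label{sub}
Let $H$ be a disc graph, and let $H'$ be the subgraph contained in a closed disc $\Delta'\subseteq\Delta$ bounded by a circle $C'$.
Suppose that every end which is a limit of attachments of $H'$ lies on $C$. Then $H'$ is a disc graph, and the following hold.
\begin{itemize}
\item[(i)] Near an end on $C'\setminus C$, the circle $C'$ runs along one inner face of $H$ outside $\Delta'$.
\item[(ii)] Let $F$ be an inner face of $H$ outside $\Delta'$. If an arc $\sigma\subseteq C'$ has an edge in $\partial F$ but no attachment in $\partial F$, then $\sigma\subseteq\partial F$.
\item[(iii)] If $H'$ has finitely many attachments and $k(H')=k(H)$, then only finitely many edges of $C'$ are not in $C$.
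\end{itemize}
\end{lemma}

\proof
Let $t\in C'$ be neither an attachment nor a limit of attachments.
Then $H$ and $H'$ agree near $t$; if $t$ is an end, this follows from Lemma \ref{arcs}(i).
So the points near $t$ and outside $\Delta'$ all lie outside $\Delta$, or all lie in one inner face of $H$.
This proves (i), and Lemma \ref{oneface} now shows that $H'$ is a disc graph.

In (ii) no end on $\partial F$ is a limit of attachments, so the points of $\sigma$ near which $\sigma$ runs along $F$ form an open and closed subset of $\sigma$.
In (iii), infinitely many such edges would accumulate at an end, near which $C'$ would run along an infinite inner face of $H$ outside $\Delta'$.
\qed

We now give the version of the chain decomposition of \cite{gr,spacapan} that we need.

\begin{lemma}\label{chain}
Let $H$ be a disc graph. Let $Z\subseteq V(H)$ be a subset of $C$, or induce a connected graph that meets $C$.
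Let $A\subseteq C$ be an arc from $a$ to $b$ that misses $\overline Z$.
Then the blocks of $H-Z$ containing edges of $A$ form a finite chain
$$b_0,B_1,b_1,\ldots,b_{N-1},B_N,b_N\,,$$
where $b_0=a$, $b_N=b$, and $B_i$ meets $A$ in the vertices and edges of $A[b_{i-1},b_i]$.
Each $B_i$ is an edge, or is the subgraph contained in a closed disc whose boundary circle contains $A[b_{i-1},b_i]$.

If $Z$ is the vertex set of an arc $P\subseteq C$, then the attachments of $B_i$ accumulate only at ends on $P$. In this case each nontrivial $B_i$ is a disc graph.
\end{lemma}

\proof
By Lemma \ref{arcs}(ii) there is an $ab$-path in $H-Z$. Take the blocks along it.
The same lemma shows that a subarc of $A$ contains every vertex that separates its endpoints in $H-Z$.
Hence $A$ passes through $b_0,\ldots,b_N$ in order, and stays in $B_i$ between $b_{i-1}$ and $b_i$.
If $B_i$ is nontrivial, Theorem \ref{rt} gives a circle bounding the component of the complement of its closure that contains $z$.
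The set $Z$ lies outside this circle. Any component of $H-V(B_i)$ inside it would have at most one neighbour, contrary to (\ref{four}).

Let $Z=V(P)$. Since $H$ is 2-connected, each attachment of $B_i$ starts a path to $P$ that leaves $B_i$ at once and does not return.
Since $B_i$ is a block of $H-Z$, paths from different attachments are disjoint outside $P$.
So no finite set separates infinitely many attachments from $P$, and Lemma \ref{sub} applies.
\qed

\section{Proof of the main result}

We first describe one step of the recursion, then run it in the absence of infinite inner faces, and finally treat the general case.

\begin{definition}
An {\em instance} $I=(H,x,y,u)$ consists of a disc graph $H$, an orientation of $C$, and {\em terminals} $x,y,u$ lying on $C$ in this cyclic order.
We require $x\notin\{y,u\}$ but allow $y=u$.
The first, second and third {\em sides} of $I$ are $C[x,y]$, $C[y,u]$ and $C[u,x]$. The second side is also called the {\em row}.

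A {\em trace} of $I$ is a set $T\subseteq V(H)$ that contains the terminals, induces a connected subgraph of $H$, and is such that every component of $H-T$ has at most two neighbours in $H$.
\end{definition}

Note that $V(H)$ is a trace. We say that $I$ {\em avoids} a set $S$ if $V(H)\cap S=\emptyset$.

\begin{lemma}\label{trace}
Let $T$ be a trace of $I=(H,x,y,u)$. Every component of $H-T$ contains a mark, and meets $C$ only in the interior of one side.
If $H$ has finitely many marks, then $I$ has finitely many traces, and only finitely many edges of $G$ leave each of them.
\end{lemma}

\proof
A component $K$ contains a mark $m$ by (\ref{four}).
A path in $K$ between two different sides would cross a path in $H[T]$ between two terminals.

One neighbour $s$ of $K$ lies on a fixed $mx$-path.
Given $s$, the other lies on a fixed path in $H-s$ from $m$ to a terminal other than $s$.
So each mark lies in only finitely many sets that can occur as $K$, and the last claim follows.
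\qed

A {\em link} between $a$ and $b$ is the vertex set of an edge $ab$, or a trace of an instance whose first two terminals are $a$ and $b$ in some order.
A {\em string} from $a_0$ to $a_m$ is a sequence $T_1,\ldots,T_m$, where $T_i$ is a link between $a_{i-1}$ and $a_i$, and the links are disjoint except that $T_i\cap T_{i+1}=\{a_i\}$.
A string {\em fills} $(H,x,y,u)$ if it joins $x$ and $y$ and its union is a trace.

A {\em strand} is a link which is an edge, or which is a trace of an instance with finitely many marks and also the vertex set of an arc between the first two terminals.
If finitely many edges leave each of two vertex sets and the sets have finite intersection, then their closures share no end.
So the arcs of a string of strands combine to an arc.

\medskip

The next lemma adapts Thomassen's argument \cite{thomassen}. Its setting is as follows.
Let $H$ be a disc graph and $P=C[y,u]$. Let $U\subseteq V(H)\setminus V(P)$ meet $C$ and induce a connected graph.
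The components of $H-(U\cup V(P))$ are called {\em patches}.
We call $U$ {\em suitable} if every patch has at most two neighbours in $U$, and every patch $L$ with a neighbour on $P$ is of one of these kinds.
\begin{itemize}
\item[(a)] $L$ contains no mark and has at most one neighbour in $U$.
\item[(b)] $L$ contains no mark and has two neighbours in $U$, which can be joined to $C$ by disjoint arcs in $\Delta$ that miss $L$ and $V(P)$.
\item[(c)] $L$ has one neighbour $t$ in $U$, and $L$ meets $C$ exactly in the vertices of $C(t,y)$.
\end{itemize}
A subgraph $W$ of $H-U$ is {\em reservable} if it meets $P$ in an arc $P[p,q]$ with $p\neq q$, it is joined to the rest of $H-U$ only at $p$ and $q$, and every path in $H-U$ from $P[y,p]$ to $P[q,u]$ has an edge in $W$.

\begin{lemma}\label{row}
Let $U$ be suitable. Let $W_1,\ldots,W_m$, $m\geq0$, be edge-disjoint reservable subgraphs whose arcs on $P$ contain all ends in $P\cap\overline U$.
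Call a block of $H-U$ a {\em piece} if it contains an edge of $P$ that lies in no $W_j$.
\begin{itemize}
\item[(i)] There are finitely many pieces. Together with the $W_j$ they follow one another along $P$ from $y$ to $u$.
\item[(ii)] A nontrivial piece $D$ is a disc graph with finitely many attachments, bounded by an arc $P[p,q]$ and an {\em upper arc}. A patch of kind (b) or (c) that meets $D$ is adjacent to both $p$ and $q$.
\item[(iii)] Each nontrivial piece $D$ carries an instance $(D,p,q,w)$ with the following property. Let $T$ consist of $U$, $y$, the vertices of all $W_j$ and all trivial pieces, and an arbitrary trace of each of these instances. Then every component of $H-T$ has at most two neighbours in $H$.
\end{itemize}
If a patch of kind (b) or (c) meets $D$, then $w$ is an inner vertex of the upper arc; for kind (c) we have $p=y$ and $D$ meets $C$ in $C[w,q]$.
Otherwise $w$ can be any vertex other than $p$ on the boundary of $D$.
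\end{lemma}

\proof
Removing the open arcs of the $W_j$ from $P$ leaves finitely many arcs that miss $\overline U$. Apply Lemma \ref{chain} to each of them.
By the definition of reservable, no piece has an edge in a $W_j$, and no path of $H-U$ outside the $W_j$ joins two of these arcs. This gives (i).

Let $D$ be a nontrivial piece that meets $P$ in $P[p,q]$.
The chords of $P[p,q]$ and the patches meeting $D$ cannot cross, and no vertex separates $p$ from $q$ in $D$.
Hence one of them is attached to both $p$ and $q$. Let $L$ be the outermost such chord or patch.
A $pq$-path through $L$ forms with $P[p,q]$ a circle that encloses the other patches meeting $D$, while $U$ lies outside.
So those patches are of kind (a), and every attachment of $D$ other than $p$ and $q$ lies in $L$ and on the upper arc.

Let $M$ be a component of what is left of $H-U$ after deleting $P$, the pieces and the $W_j$.
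Then $M$ lies in a patch and has at most one neighbour outside $U$.
If it has none, then it has at most two neighbours, both in $U$.
If it has one, then $M$ contains a mark by (\ref{four}). It then lies in the patch of kind (c), and its only other neighbour is $t$.

Suppose that there is a patch of kind (c). By Lemma \ref{arcs}(i), $C(t,y)$ misses $\overline U$.
If the patch meets no piece, then it has $t$ and $y$ as its only neighbours.
Otherwise it meets the piece $D$ with $p=y$. By Lemma \ref{chain}, applied to the arc of $C$ from the successor of $t$ to $q$, this piece meets $C$ in an arc $C[w,q]$ with $w\neq y$.
The only possible $M$ in the patch is then the one containing $C(t,w)$, and its neighbours are $t$ and $w$.
So in all cases the attachments of a piece are among $p$, $q$, this vertex $w$, and the neighbours of at most two vertices of $U$. With Lemma \ref{sub} this gives (ii).

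Now suppose that $L$ is of kind (b), with neighbours $s,s'\in U$.
Because of the two disjoint arcs we can name them so that, along the interior of the upper arc from $p$ to $q$, no neighbour of $s$ comes later than a neighbour of $s'$.
Let $w$ be the last neighbour of $s$ there.

For these choices of $w$, and for any choice in the remaining cases, each side of $(D,p,q,w)$ is of one of two types.
Either its interior contains no attachment of $D$, or its interior contains no mark of $H$ and has at most one neighbour in $H-V(D)$.
Let $K$ be a component of $D$ minus a trace. By Lemma \ref{trace} it meets only one side.
A side of the second type would contradict (\ref{four}). So $K$ has no neighbour in $H-V(D)$.
Thus the components of $H-T$ are the sets $K$ and $M$, and (iii) follows.
\qed

When $w$ is free we take $w=q$ and let $P[p,q]$ be the first side, unless stated otherwise.

\medskip
\noindent{\bf The step.}
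Let $I=(H,x,y,u)$ be an instance with row $P$.
Apply Lemma \ref{chain} with $Z=V(P)$ to the arc of $C$ from the successor of $u$ to the predecessor of $y$.
Let $n\geq 0$ be minimal such that $x$ lies in $H_0=\{b_0\}\cup B_1\cup\cdots\cup B_n$.
The boundary of a nontrivial $B_i$ consists of its {\em old arc} $C[b_{i-1},b_i]$ and its {\em new arc}.

For $i\leq n$ we turn each nontrivial $B_i$ into an instance.
If $i=n$ and $x\neq b_n$, it is $(B_n,x,b_{n-1},b_n)$, and its row is the new arc.
Otherwise it is $(B_i,b_i,b_{i-1},b_{i-1})$, and its first side is the old arc.
Choose a trace of each of these instances. Let $U$ consist of these traces, the vertices of the trivial $B_i$ with $i\leq n$, and $b_0$.

The set $U$ is suitable. Indeed, each component of $H-(V(H_0)\cup V(P))$ has at most one neighbour in $H_0$.
The only one that can meet $C$ contains $C(b_n,y)$, and it is a patch of kind (c).
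Let $K$ be a component of $B_i$ minus its trace.
If $K$ meets the old arc, then it contains no attachment of $B_i$, and is a patch with no neighbour on $P$.
Otherwise $K$ and the components attached to it form a patch.
Its two neighbours in $U$ are reached by following the new arc from both of its endpoints, so it is of kind (b).
All other patches are of kind (a).

The instances on $B_1,\ldots,B_n$, and those given by Lemma \ref{row} for any choice of $U$ and of the $W_j$, are the {\em successors} of $I$.
If $P$ is finite we take $m=0$. Then the links on the pieces, the edge $ub_0$ and the links on $B_1,\ldots,B_n$ form a string that fills $I$.
We record three properties.

\begin{itemize}
\item[(S1)] Each side of a successor is {\em old}, that is, contained in a side of $I$, or {\em new}, that is, without inner vertices on $C$. The row of a successor is new.
Distinct infinite old sides lie in distinct sides of $I$.
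An old side with an inner vertex is a whole side of $I$ only if it is the row of $I$ and the first side of a piece.
\item[(S2)] Pieces have finitely many attachments, and so do the $B_i$ if $P$ is finite. If such a successor has $k(H)$ infinite inner faces, then its new sides are finite, by Lemma \ref{sub}(iii).
\item[(S3)] Only $B_n$ can be a successor containing $x$, and $x$ is then its first terminal.
If $x=b_n$, then $x$ has smaller degree in $B_n$ than in $H$.
Otherwise the distance in $B_n$ from $x$ to the new row is less than the distance in $H$ from $x$ to $P$, because every path from $x$ to $P$ leaves $B_n$ at a vertex of the new arc.
\end{itemize}

\begin{lemma}\label{shrink}
Let $I_0,I_1,\ldots$ be an infinite sequence of instances, each a successor of the previous one.
Suppose that $I_0$ has a finite row and that all $I_i$ have the same number of infinite inner faces.
Then no vertex belongs to all $I_i$.
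\end{lemma}

\proof
By (S1) and (S2) all rows are finite, and every infinite side of $I_i$ lies in a side of $I_0$.
Suppose that some vertex belongs to all $I_i$, and take a path in $I_0$ from it to the second terminal of $I_0$.
Follow this path as long as its edges belong to all $I_i$, and let $v$ be the vertex reached.
Then $v$ is a terminal of $I_0$, or an edge of $I_0$ at $v$ is missing from $I_i$ for all large $i$.
So for large $i$ the vertex $v$ is on the boundary of $I_i$, but is not an inner vertex of an infinite side.
By (S1), if $v$ is an inner vertex of a side of $I_{i+1}$, then this side is old and $v$ is an inner vertex of a side of $I_i$.

Suppose that $v$ is an inner vertex of a side for all large $i$.
These sides are finite and nested, so eventually they are all the same path.
By (S1) this path is the row of $I_i$ and the first side of $I_{i+1}$ for all large $i$, which is absurd.

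So $v$ is a terminal for all large $i$.
If $v$ is the third terminal of $I_i$, then it is the second terminal of $I_{i+1}$.
If it is the second terminal of $I_i$, then it is the first terminal of $I_{i+1}$.
Hence $v$ is eventually always the first terminal. By (S3) its degree decreases infinitely often, a contradiction.
\qed

We call an instance $(H,x,y,u)$ {\em tame} if its row is finite, $k(H)=0$, and $H$ has finitely many marks.

\begin{lemma}\label{tame}
Every tame instance has a trace which is a strand.
\end{lemma}

\proof
Successors of tame instances are tame, by (S1) and (S2).
Call every trace {\em $0$-good}, and call edges $j$-good for all $j$.
A trace of a tame instance is {\em $(j+1)$-good} if it is the union of a string of $j$-good links produced by the step.
By induction on $j$, every tame instance has a $j$-good trace, and $(j+1)$-good traces are $j$-good.
By Lemma \ref{trace} a tame instance has finitely many traces, and the step can produce only finitely many strings.
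So there is a trace $T$ that is $j$-good for all $j$, and every such trace is the union of a string of links with the same property, produced by the step.

Starting with $T$, replace all links that are not edges by such strings, and repeat.
We get strings $\mathcal T_0,\mathcal T_1,\ldots$, each with union $T$.
By Lemma \ref{shrink} and K\"onig's lemma, for every finite set $S$ there is a $j$ such that every link of $\mathcal T_j$ meeting $S$ is an edge.

Assign $[0,1]$ to $T$, and whenever a link is replaced, divide its interval equally among the new links.
Map the interval of each edge homeomorphically onto that edge.
Any other point of $[0,1]$ lies, for every $j$, in the interior of the interval of a link of $\mathcal T_j$ that is not an edge.
These links are nested and connected, and eventually avoid any finite set. So they converge to an end, to which we map the point.

The resulting map is continuous, and sends the interval of each link into the closure of the subgraph that the link induces.
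A link is replaced by a single edge or by at least two links, so two distinct points eventually lie in different links or in one edge.
Different links of $\mathcal T_j$ have no common end in their closures, by Lemma \ref{trace}.
Hence the map is injective, and its image is an arc with vertex set $T$.
\qed

If the row is infinite, the step may put the same end both on the row and in a block.
We therefore leave small neighbourhoods of the ends on $C$ untreated, and allow their traces to be dictated from outside.

\begin{definition}
A {\em pocket} of a disc graph $H$ is an instance on a subgraph of $H$ that has no infinite inner face, whose second and third sides are finite, and whose first side is infinite and contained in $C$.
The first side is the {\em top} of the pocket.
Let $\varphi$ assign a trace to each pocket in some set of pockets.
A string is a {\em $\varphi$-string} if each of its links is a strand or a value of $\varphi$.
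\end{definition}

\begin{lemma}\label{exchange}
Let $R$ be a disc graph with $k(R)=0$.
Suppose that its boundary consists, in this order, of an arc $A$ from $p$ to $q$, a path from $q$ to $y$, a path $Q$ from $y$ to $x$ disjoint from $A$, and a path from $x$ to $p$.
Suppose that all marks of $R$ lie in $A\cup Q$.
Let $u\in V(Q)$, and let $\varphi$ assign a trace to each pocket of $R$ with top in $A$.
Then there are
\begin{itemize}
\item[(i)] a $\varphi$-string from $p$ to $q$ in $R-V(Q)$, and
\item[(ii)] a string of strands from $x$ to $y$ in $R$ that contains $u$ and is disjoint from the first string,
\end{itemize}
such that every component of $R$ minus both strings has at most two neighbours in $R$.
\end{lemma}

\proof
Let $E$ be the chain of blocks of $R-V(Q)$ along $A$.
The boundary of a nontrivial block of $E$ consists of a subarc of $A$ and a {\em lower arc}, which is finite by Lemma \ref{sub}(iii).
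The lower arcs and the trivial blocks form a path $N$ from $p$ to $q$.
Say that a vertex of $N$ {\em sees} a vertex of $Q$ if the two are adjacent, or are adjacent to the same component of $R-V(E\cup Q)$.
Order $Q$ from $x$ to $y$.
By planarity, if $v$ precedes $v'$ on $N$, then no vertex seen by $v$ comes later than a vertex seen by $v'$.
Let $u'$ be the last vertex of $N$ that sees a vertex strictly before $u$, or let $u'=p$ if there is none.
Vertices before $u'$ see nothing after $u$, and vertices after $u'$ see nothing before $u$.

Turn each nontrivial block of $E$ into an instance whose first side is its subarc of $A$.
Its third terminal is $u'$ if $u'$ is an inner vertex of its lower arc, and equals its second terminal otherwise.
If the first side is infinite, the instance is a pocket, and we use the trace given by $\varphi$.
Otherwise it is tame, and we use a strand.
With the trivial blocks this gives the string (i). Let $U$ be its union.

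Exactly as in the step, $U$ is suitable for $Q$, and now there is no patch of kind (c).
A patch of kind (b) meets $N$ on only one side of $u'$, so it does not have neighbours on $Q$ both before and after $u$.
Apply Lemma \ref{row} with $m=0$.
If $u$ is an inner vertex of the subarc of $Q$ in some piece, then no patch of kind (b) meets that piece, and we take $w=u$ there.
All pieces have finite boundaries by Lemma \ref{sub}(iii), so their instances are tame.
Choosing strands for them gives the string (ii).
\qed

\begin{theorem}\label{pockets}
Let $I=(H,x,y,u)$ be an instance and $S$ a finite set of vertices.
Let $\varphi$ assign a trace to each pocket of $H$ that avoids $S$.
Then some $\varphi$-string fills $I$.
\end{theorem}

\proof
We use induction on $k(H)$.
For fixed $k(H)$ we first treat finite rows, and then use induction on the distance from $x$ to the row.
We begin with an observation.

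\medskip
{\em Claim. Let $I'$ be an instance on a subgraph $H'$ of $H$ with finitely many attachments. If the theorem holds for $I'$, then some $\varphi$-string fills $I'$.}

Let $S'$ consist of $S$ and the attachments of $H'$, and consider a pocket of $H'$ that avoids $S'$.
By Lemma \ref{sub}(ii) its top lies in $C$, or in the boundary of one inner face of $H$.
In the first case it is a pocket of $H$, and we give it the trace chosen by $\varphi$.
In the second case its top has no marks in its interior. So it is tame, and we give it a strand.
The theorem for $I'$, with $S'$ and this assignment, proves the claim.

\medskip
{\em Case 1: The row of $I$ is finite.}
Enlarge $S$ so that it contains a vertex of every infinite inner face, and separates the ends on $C[x,y]$ from the ends on $C[u,x]$.
Call an instance {\em final} if it has fewer than $k(H)$ infinite inner faces, or if it avoids $S$ and its second and third sides are finite.
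Starting with $I$, apply the step repeatedly to instances that are not final.
By (S1) and (S2), all instances obtained have finitely many attachments in $H$.
Those with $k(H)$ infinite inner faces have finite rows, and their infinite sides lie in distinct sides of $I$.

There is no infinite sequence of successive non-final instances.
Otherwise, by Lemma \ref{shrink}, one of them avoids $S$.
Then $k(H)=0$, and this instance has at most one infinite side, which must be its third side.
The second and third sides of its successors are new or lie in its first side. So they are finite, and these successors are final.

A final instance with fewer than $k(H)$ infinite inner faces is filled by a $\varphi$-string, by induction and the claim.
Any other final instance is tame or is a pocket of $H$ avoiding $S$, so a single link fills it.
If all successors of an instance are filled by $\varphi$-strings, then so is the instance: use the unions of these strings as the traces in the step.
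By well-founded induction, some $\varphi$-string fills $I$.

\medskip
{\em Case 2: The row $P$ of $I$ is infinite.}
We use the notation of the step. The theorem holds for every successor of $I$.
Indeed, a successor has fewer infinite inner faces, or has a finite row, or is $B_n$ with $x$ closer to its row, by (S1)--(S3).

Choose a finite connected subgraph $Y$ of $H$ that contains $S\cap V(H)$, the vertices $b_0,\ldots,b_n$, and a vertex of every infinite inner face.
Fix a nontrivial block $B=B_i$ with $i\leq n$.
Let $S_i$ consist of $S$, the vertices of $Y$, the vertices of the finite inner faces that meet $Y$, and the attachments of $B$ on infinite inner faces of $H$.
This set is finite, since attachments of $B$ accumulate only at ends on $P$, and these lie on no inner face.

We assign a trace $\varphi_i(J)$ to each pocket $J=(X,x',y',u')$ of $B$ that avoids $S_i$.
Its top $\sigma$ lies in the old arc or in the new arc of $B$.
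If $\sigma$ lies in the old arc, then $J$ is a pocket of $H$, and we put $\varphi_i(J)=\varphi(J)$.
If an edge of $\sigma$ lies on an infinite inner face of $H$ outside $B$, then all of $\sigma$ lies on that face by Lemma \ref{sub}(ii). Then $J$ is tame, and we let $\varphi_i(J)$ be a strand.

In the remaining case we call $J$ {\em shared}. By Lemma \ref{sub}(i) all ends on $\sigma$ then lie on $C$.
Let $Q$ be the path formed by the second and third sides of $J$.
Let $F$ and $F'$ be the faces outside $B$ on the first and last edges of $\sigma$. Both are finite.
Follow $\partial F$ from $x'$, starting along $\sigma$.
It leaves $B$ at an inner vertex of $\sigma$, and cannot return to $H_0$ before it meets $P$. Stop at its first vertex $p$ on $P$.
In the same way follow $\partial F'$ from $y'$ to a vertex $q$ of $P$.

These two paths, the path $Q$, and the arc $A$ of $P$ between $p$ and $q$ form a circle.
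As $\sigma$ lies on the side of $B$ facing $P$, the disc bounded by this circle consists of $X$ and the region between $\sigma$ and $A$.
The ends on $\sigma$ lie both in this disc and on $C$, so they lie on $A$. In particular $p\neq q$.
Let $R$ be the disc graph in this disc.
Its marks lie in $A\cup Q$, and its attachments lie in $V(Q)\cup\{p,q\}$.

The graph $Y$ contains $b_0\notin V(R)$ and misses $Q$.
It also misses $p$ and $q$, since otherwise $x'$ or $y'$ would belong to $S_i$. So $Y$ misses $R$.
Hence $R$ avoids $S$ and $k(R)=0$.
Lemma \ref{exchange} gives a $\varphi$-string $\mathcal O_J$ from $p$ to $q$, and a string of strands $\mathcal I_J$ from $x'$ to $y'$ that contains $u'$.
Let $\mathcal K$ be the set of those components of $R$ minus both strings that meet $Q$. We put
$$\varphi_i(J)=V(X)\setminus\bigcup_{K\in\mathcal K}V(K)\,.$$

We check that this is a trace of $J$ containing all vertices of $\sigma$.
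Both neighbours of a component $K\in\mathcal K$ lie on $Q$, and hence in $\mathcal I_J$.
By Lemma \ref{arcs}(ii) the inner vertices of $\sigma$ lie in the component of $R-V(Q)$ that contains $p$.
So $K$ misses $\sigma$, and therefore lies in $X$.
By Lemma \ref{arcs}, the vertices of $\sigma$ lie in one component of $X[\varphi_i(J)]$.
Any other component would contain a vertex of $\mathcal I_J$, and all its neighbours in $R$ would lie in members of $\mathcal K$.
This is impossible, because the union of $\mathcal I_J$ is connected, contains $x'$ and misses those members.
This completes the definition of $\varphi_i$.

Now apply the theorem to each nontrivial $B_i$, with $S_i$ and $\varphi_i$.
Together with the trivial blocks we get a string $\mathcal U$ from $b_0$ to $x$, and we use its union as the set $U$ of the step. (If $n=0$, then $U=\{x\}$.)
For each shared pocket $J$ used in $\mathcal U$, let $W_J=R-V(X)$.
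Since $U$ is connected and contains $x$ and the vertices of $\sigma$, planarity shows that $W_J$ is reservable.
The graphs $W_J$ are edge-disjoint, because the tops of these pockets have no inner vertex in common.

Every end $\omega\in P\cap\overline U$ lies on the arc $A$ of one of these $W_J$.
Indeed, $\omega$ is not in the closure of a strand of $\mathcal U$, since that strand would contain all vertices near $\omega$, including vertices of $P$.
So $\omega$ lies in the closure of a pocket used in $\mathcal U$, and being on $C$ it lies on the top of that pocket.
Tops in old arcs miss $P$, so the pocket is shared.

We can therefore apply Lemma \ref{row}.
By the claim, each nontrivial piece is filled by a $\varphi$-string, whose union we take as its trace.
Go from $y$ to $u$ through the pieces and the graphs $W_J$, then along the edge $ub_0$, and then along $\mathcal U$ to $x$.
For each shared pocket $J$ used, replace $W_J$ by $\mathcal O_J$ and replace the link $\varphi_i(J)$ by $\mathcal I_J$.
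The two new strings are disjoint and lie in $V(W_J)\cup\varphi_i(J)$. So the result is a $\varphi$-string from $y$ to $x$ that contains $u$.

Before the replacements, every uncovered component of $H$ had at most two neighbours, by Lemma \ref{row}(iii).
A replacement uncovers only the components of $R$ minus $\mathcal O_J$ and $\mathcal I_J$ that miss $Q$.
These contain no attachment of $R$, so each has at most two neighbours in $H$, all of them covered.
Hence the string fills $I$.
\qed

\begin{theorem}\label{main}
Let $G$ be an infinite, locally finite, 4-connected planar graph with finitely many infinite faces.
Then any two adjacent edges of $G$ lie on a Hamilton circle.
\end{theorem}

\proof
Let the edges be $zx$ and $zy$, and let $H=G-z$.
By Theorem \ref{rt}, $H$ is the subgraph in a closed disc bounded by a circle $C$, and its marks are the neighbours of $z$.
As there are finitely many marks, each end on $C$ lies on a face incident with $z$.
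By Lemma \ref{oneface} it lies on no other face, so $H$ is a disc graph.
Choose a third vertex $u$ on $C$, and orient $C$ so that $I=(H,x,y,u)$ is an instance.

Let $S$ be the set of neighbours of $z$.
Every pocket of $H$ that avoids $S$ is tame, so by Lemma \ref{tame} we can let $\varphi$ assign a strand to it.
By Theorem \ref{pockets} a string of strands fills $I$.
Hence there is an arc from $x$ to $y$ whose vertex set $T$ is a trace of $I$.
A component of $H-T$ would have at most two neighbours in $H$. These and $z$ would separate it in $G$ from one of $x,y,u$.
So $T=V(H)$, and the arc together with $zx$ and $zy$ is a Hamilton circle.
\qed

Every infinite face has an end on its boundary, so Lemma \ref{oneface} gives the following.

\begin{corollary}
A locally finite 4-connected planar graph has a Hamilton circle if it has finitely many ends, or if all its faces are finite.
\end{corollary}

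The proof of Theorem \ref{pockets} depends on the fact that sufficiently small pockets have no infinite inner faces.
This fails when infinite faces accumulate at an end. The following is a natural next case of Bruhn's conjecture.

\begin{problem}
Does every locally finite 4-connected planar graph with countably many ends have a Hamilton circle?
\end{problem}

\end{document}
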